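\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\cs}{\mathsf c}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\sech}{sech}

\title[Blow-up with smooth bounded data]{Finite time blow-up of the Zakharov--Kuznetsov equation with smooth bounded initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct real solutions of the Zakharov--Kuznetsov equation, the three dimensional KdV equation, which blow up in finite time although the initial data are arbitrarily small and have bounded derivatives of all orders. The solutions stay bounded and their gradients diverge. In contrast, the same equation is globally well-posed for decaying data, and so is the KdV equation for smooth bounded data. It follows that quasi periodic solutions obey no a priori $C^1$ estimate in terms of uniform norms of the data. The proof uses an infinite cascade of resonant three wave interactions, which take place in stationary wave guides.
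\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem for the Zakharov--Kuznetsov equation
\begin{equation}\label{ZK}
u_t+\p_x(\Delta u+u^2)=0,\qquad u(0)=f,
\end{equation}
where $u(t,x,y,z)$ is real valued and $\Delta$ is the Laplacian on $\R^3$. It was derived in \cite{ZK} for ion acoustic waves in a magnetized plasma. For solutions independent of $(y,z)$ it is the KdV equation. Our data do not decay. They belong to the space $C_b^\infty$ of functions whose derivatives of all orders are bounded, and $\|f\|_{C^m}$ denotes the uniform norm of the derivatives up to order $m$.

Let us begin with the known results for the KdV equation. In \cite{Bo}, Bourgain proved the global well-posedness in $L^2(\T)$. In \cite{Ts}, Tsugawa proved the local well-posedness for quasi periodic data. He observed that the conserved mean value of $u^2$ does not control the norm of his local theory, so that the global problem remained open. Small analytic data with Diophantine frequencies were treated globally in \cite{DG} and \cite{BDGL}. In \cite{CKV}, Chapouto, Killip and Vi\c{s}an proved the uniqueness of bounded solutions and showed that almost periodicity can be lost. For a recent local theory, see \cite{Sc}. Finally, Wang \cite{W1} proved the global well-posedness in $C_b^\infty(\R)$, which covers all smooth quasi periodic data, and obtained the same result for the Benjamin--Ono equation in \cite{W2}. These global results rely on complete integrability.

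Equation \eqref{ZK} is $L^2$ subcritical, and it conserves the mass and the energy. Molinet and Pilod \cite{MP} proved the global well-posedness in $H^s(\R^3)$ for $s>1$, and Herr and Kinoshita \cite{HK} proved it in $L^2(\R^3)$ and $H^1(\R^3)$. Decaying perturbations of a bounded function were studied in two dimensions in \cite{Pa}. One may therefore ask whether subcriticality and the conservation laws give global regularity without decay. Our main result shows that they do not.

\begin{thm}\label{main}
Let $m\ge0$ and $\e>0$. There exist $T<\infty$ and a real valued $f\in C_b^\infty(\R^3)$, periodic in $x$, with $\|f\|_{C^m}\le\e$, such that \eqref{ZK} has a unique solution $u\in C([0,T);C_b^\infty)$, and
\[
\sup_{0\le t<T}\|u(t)\|_{L^\infty}\le\e,\qquad \lim_{t\uparrow T}\|u_x(t)\|_{L^\infty}=\infty .
\]
\end{thm}

\begin{rem}
The linear flow preserves $C_b^\infty$. Thus the singularity is not due to the dispersive focusing of high frequencies present in the data. The nonlinearity creates the high frequencies.
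\end{rem}

\begin{rem}
Our datum is not almost periodic in $(y,z)$. We do not prove blow-up for a single quasi periodic datum, nor for the two dimensional equation. For quasi periodic data we obtain the following.
\end{rem}

\begin{cor}\label{cor}
Let $\Lambda$ be a dense subgroup of $\R^3$, for instance $(\Z+\sqrt2\,\Z)^3$. For any $m\ge0$ and $\e>0$ there exists $T$ with the following property. For every $R$ there is a real trigonometric polynomial $f$ with frequencies in $\Lambda$ and $\|f\|_{C^m}\le\e$, for which \eqref{ZK} has no solution $u\in C([0,T];C_b^\infty)$ with $\sup_t\|u(t)\|_{C^1}\le R$.
\end{cor}

The idea of the proof is as follows. Every function $g(y,z)/2$ is a stationary solution, and $g$ acts on oscillating waves as a potential. A well of $g$ along a curve of curvature $\ll N^{-2}$ guides waves of frequency $N$ at speed $\sim N^2$. Where three guides meet, a resonant interaction moves a \emph{signal} from one guide to another and changes its frequency, with the help of a \emph{pump} in the third guide. About $\la^3$ pumps of frequency $N$ raise the frequency of a signal to $\la N$, and this signal is a pump for the next generation. Hence a pump of frequency $N$ needs slightly more than $N^3$ sources. There is room for them, because the guides can collect waves from an area of almost $N^4$ in a short time. The times needed by the generations are summable, and the gradients tend to infinity. The theorem is reduced to the following proposition.

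\begin{prop}\label{approx}
Let $\beta=10^{-4}$. There is a bounded real function $U\in C^1([-1,0);C_b^\infty)$, $2\pi$-periodic in $x$, such that $\|U_x(t)\|_{L^\infty}\to\infty$ as $t\uparrow0$ and, for every $m$,
\begin{gather}
\|U(t)\|_{C^1}\le C|t|^{-1-\beta},\qquad \|U(t)\|_{C^m}\le \exp(C_m|t|^{-\beta}),\label{U1}\\
\|U_t+\p_x(\Delta U+U^2)\|_{C^m}\le C_m\exp(-|t|^{-5\beta}).\label{U2}
\end{gather}
\end{prop}

Several ingredients come from elsewhere. Energy transfer along a designed chain of resonances is the idea of \cite{CKSTT}, and blow-up by a machine which feeds a faster machine is the idea of \cite{Ta}. The frequency converter is classical in nonlinear optics \cite{ABDP}. We use resonant geometric optics as in \cite{JMR}, with the optimal truncation of \cite{Ne}, the symmetric coordinates of \cite{GH}, and the backward construction of \cite{Me}.

We write $A\lec B$ if $A\le CB$, and $A\sim B$ if $A\lec B\lec A$. The letters $c,C$ denote positive constants. All cutoff functions are of Gevrey class $3/2$. We fix an even cutoff $0\le\chi\le1$ which equals $1$ on $[-1/4,1/4]$ and is supported in $[-1/3,1/3]$. Section 2 contains preliminary lemmas. Section 3 constructs guided waves and resonant triads. Proposition \ref{approx} is proved in Section 4, and Theorem \ref{main} and Corollary \ref{cor} in Section 5.

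\section{preliminary lemmas}

Given a radius $\rho_i>0$ for each variable, put
\[
\|f\|_\rho=\sum_{k\ge0}\frac1{(k!)^2}\max_{|\nu|=k}\rho^\nu\sup|\p^\nu f| .
\]
By the Leibniz rule and $\sup_k(k+1)^2(1-\delta)^k\lec\delta^{-2}$, we have
\begin{equation}\label{cauchy}
\|fg\|_\rho\le\|f\|_\rho\|g\|_\rho,\qquad \|\p_if\|_{(1-\delta)\rho}\lec\delta^{-2}\rho_i^{-1}\|f\|_\rho .
\end{equation}
The next lemma follows by induction on $i$.

\begin{lem}\label{iter}
Let $\|\cdot\|_0\ge\dots\ge\|\cdot\|_{n+1}$ be norms. Assume that $\|\Psi A-\Psi A'\|_{i+1}\le e^{-1}\|A-A'\|_i$ for $i\le n$, whenever $A,A'$ lie in the unit ball of $\|\cdot\|_i$ around $A^0$.

(i) If $\|\Psi A^0-A^0\|_1\le\delta\le1/2$, then $A^i=\Psi^iA^0$ satisfies $\|A^i-A^0\|_i\le2\delta$ and $\|A^{i+1}-A^i\|_{i+1}\le\delta e^{-i}$.

(ii) If $A,A'$ lie in the ball for $\|\cdot\|_0$ and $\|\Psi A-A\|_1+\|\Psi A'-A'\|_1\le\delta$, then $\|A-A'\|_n\le2\delta+2e^{-n}$.
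\end{lem}

Let $\kappa_1,\dots,\kappa_r$ be distinct elements of $\{1,2,4\}$, or let $r=1$ and $\kappa_1\in[1,4]$. For $\zeta\in\R^r$ put
\[
e_i=e^{-\kappa_i(z-\zeta_i)},\quad \mathsf M=\Big(\frac{e_ie_l}{\kappa_i+\kappa_l}\Big)_{i,l},\quad \phi=(I+\mathsf M)^{-1}e,\quad V_{\kappa,\zeta}=4\sum_i\kappa_i\phi_i^2 .
\]
These are the reflectionless potentials of \cite{KM}. The spectrum of $\p_z^2+V_{\kappa,\zeta}$ is $(-\infty,0]\cup\{\kappa_i^2\}$, and the $\phi_i$ are its normalized eigenfunctions. For $r=1$ the potential is a translate of the \emph{well} $2\kappa^2\sech^2(\kappa z)$.

\begin{lem}\label{wells}
(i) The $\phi_i$ are holomorphic in a fixed complex neighborhood of the real $(z,\zeta)$, where $|\phi_i|\lec e^{-\kappa_i|z-\zeta_i|}$. If the $\zeta_i$ are at least $R$ apart, then, up to $O(e^{-cR})$, $V_{\kappa,\zeta}$ is a sum of $r$ wells and the $\pm\phi_i$ are their ground states. The centers of these wells differ from $\zeta_i$ by constants depending only on their order.

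(ii) There is $c_0>0$ such that, for every $1$-Lipschitz function $\mathsf d\ge0$, the reduced resolvents at $\kappa_i^2$, and the resolvents at real points at distance $\ge1$ from the spectrum, are uniformly bounded on $e^{-c_0\mathsf d}L^\infty$. They are holomorphic in $\zeta$, and in $\kappa$ if $r=1$, in a fixed neighborhood.

(iii) For $\kappa=(2,1,4)$ there is $\zeta^*$ such that $\int\phi_1\phi_2\phi_3\,dz\ne0$.
\end{lem}

\begin{proof}
By Cauchy's determinant formula and Cramer's rule,
\[
\det(I+\mathsf M)=\sum_{S}c_S\prod_{l\in S}e_l^2,\qquad \phi_i\det(I+\mathsf M)=e_i\sum_{S\not\ni i}c_{S,i}\prod_{l\in S}e_l^2,
\]
where all $c_S>0$. This gives (i). Since $V_{\kappa,\zeta}$ is bounded and the spectral gaps are at least $1$, (ii) follows from the Combes--Thomas conjugation \cite{CT}, local elliptic regularity and the Neumann series. For (iii) take $\zeta=(-R,-R,0)$. By dominated convergence, $e^{3R}\int\phi_1\phi_2\phi_3$ tends to a positive multiple of
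\[
\int e^{-3z}(2+4\tanh4z)(1+4\tanh4z)\sech4z\,dz=\frac{11}2\int e^{-3z}\sech4z\,dz .\qedhere
\]
\end{proof}

Let $I=[y_-,y_+]$, $\cs_1,\cs_3>0>\cs_2$ and $\mathcal T_i=\p_y+\cs_i^{-1}\p_t$. Let $\mu(y)$ be real with $\int_I|\mu|\le2$. We consider
\begin{equation}\label{env}
\begin{gathered}
\mathcal T_1f_1=-\mu\bar f_2f_3+R_1,\quad \mathcal T_2f_2=\epsilon\mu\bar f_1f_3+R_2,\quad \mathcal T_3f_3=\mu f_1f_2+R_3,\\
f_1(t,y_-)=f(t),\qquad f_2(t,y_+)=p(t),\qquad f_3(t,y_-)=0 .
\end{gathered}
\end{equation}

\begin{lem}\label{threewave}
There is an absolute constant $\epsilon_0>0$ such that the following hold for real $\epsilon$ with $|\epsilon|\le\epsilon_0$.

(i) Use the norm $\|\cdot\|_\rho$ with derivatives in $t$ only. If $\|f\|,\|p\|\le3$ and $|I|\,\|R_i\|\le1$, then \eqref{env} has a unique solution with $\|f_2\|\le5$. It is bounded, and Lipschitz in $(f,p,|I|R)$, with absolute constants. The same holds for the norm including $y$ derivatives, if $\rho_y\le\min(|I|,|\cs_i|\rho_t)$ and $\rho_y\|\mu\|$ is small.

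(ii) Let $\cs_i^{-1}=0$, $R=0$ and
\begin{equation}\label{area}
\int_I\mu\,dy=\int_0^{\pi/2}(1-\epsilon\cos^2\vartheta)^{-1/2}d\vartheta .
\end{equation}
At each $t$ with $||p|^2-1|\le1/10$ we have $f_3(y_+)=f\,\frac p{|p|}\,S(|f|^2,|p|^2)$. Here $S(s,w)$ is holomorphic for $|s|\le100$, $|w-1|\le1/10$, it lies in $[0,1]$ for real arguments, and
\begin{equation}\label{S}
|S(s,w)-1|\lec|\epsilon|+|w-1|^2,\qquad |S(1,w)-1|\lec|w-1|^2 .
\end{equation}
\end{lem}

\begin{proof}
(i) Fix $f_2$ with $\|f_2\|\le5$ and integrate the equations for $f_1,f_3$ along characteristics. This is a linear Volterra system, which is a contraction after inserting the weight $\exp(-10\int_{y_-}^y|\mu|)$. Its solution is bounded and Lipschitz in $f_2$. The second equation is then a contraction for $f_2$ if $\epsilon_0$ is small. If $\mathcal T_ih=R$ and $\rho_y\le|\cs_i|\rho_t$, we may replace each $\p_yh$ by $R-\cs_i^{-1}\p_th$. Hence the full norm of $h$ is at most its norm in $t$ plus $\rho_y\|R\|$. Applying this to solutions and to their differences gives the last assertion.

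(ii) The solution is $f_1=f\cos\vartheta$, $f_3=f\frac p{|p|}\sin\vartheta$, $f_2=\frac p{|p|}P$, where $\vartheta'=\mu P$, $\vartheta(y_-)=0$ and $P^2=w-\epsilon s(\sin^2\vartheta_+-\sin^2\vartheta)$, with $s=|f|^2$, $w=|p|^2$, $\vartheta_+=\vartheta(y_+)$. The equation $\int_0^{\vartheta_+}d\vartheta/P=\int\mu$ determines a holomorphic function $\vartheta_+(s,w)=\frac\pi2\sqrt w+O(\epsilon)$, and $\vartheta_+(1,1)=\pi/2$ by \eqref{area}. Put $S=\sin\vartheta_+$.
\end{proof}

Finally we give a uniformly local energy estimate. For dyadic $K\ge1$, let $w_K$ be the Littlewood--Paley part of $w$ at frequencies $\lec K$, and let $w_\nu$, $\nu=2K,4K,\dots$, be the usual dyadic pieces. Put
\[
\varphi_{\nu,X_0}(X)=\big(1+\nu^{-4}|X-X_0|^2\big)^{-1},\qquad \|w\|_{m,K}=\sup_{\nu\ge K,\,X_0\in\R^3}(\nu/K)^m\|\varphi_{\nu,X_0}w_\nu\|_{L^2}.
\]
By Bernstein's inequality, $\|w\|_{C^{m-2}}\lec\|w\|_{m,1}\lec\|w\|_{C^{m+3}}$. The norms $\|\cdot\|_{m,K}$ and $\|\cdot\|_{m,1}$ are equivalent up to factors $C_mK^{m+3}$.

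\begin{lem}\label{energy}
Let $m\ge4$. Let $U,w,F$ be real, continuous in time with values in $C_b^\infty$, and $w_t+\p_x(\Delta w+2Uw+w^2)=F$. If $K\ge\sup_t\|U\|_{C^{m+6}}$, then
\[
\|w(t)\|_{m,K}\le\|w(t_0)\|_{m,K}+C_m\Big|\int_{t_0}^t\big((1+\|U\|_{C^1}+\|w\|_{C^1})\|w\|_{m,K}+\|F\|_{m,K}\big)\,dt'\Big| .
\]
\end{lem}

\begin{proof}
Convolution with a normalized Schwartz kernel at a scale $\lec1$ is bounded in each weighted space. Covering a large ball by small ones, we also have
\begin{equation}\label{cover}
\|\varphi_{\nu,X_0}w_{\nu'}\|_{L^2}\lec\max(1,\nu/\nu')^3(\nu'/K)^{-m}\|w\|_{m,K}.
\end{equation}
Let $P_\nu w=w_\nu$ and $B=2U+2w$. Then
\[
(\p_t+\p_x\Delta+B\p_x)w_\nu=F_\nu-[P_\nu,B]w_x-2P_\nu(U_xw).
\]
Multiply by $\varphi^2w_\nu$ and integrate. Since $|\nabla\varphi|\lec\nu^{-2}\varphi$, the dispersive term is $O(\|\varphi w_\nu\|_{L^2}^2)$, and the transport term is $O(\|B\|_{C^1}\|\varphi w_\nu\|_{L^2}^2)$. On the right-hand side, split the coefficients $B$ and $U_x$ at frequency $\nu/8$. Their low parts meet only the pieces $w_{\nu'}$ with $\nu'\sim\nu$, and the commutator gains $\nu^{-1}\|\nabla B\|_{L^\infty}$. For the high part of the coefficient $w$, use \eqref{cover} and put $w_x$ in $L^\infty$. The high part of $U$ is $O(K\nu^{-m-5})$ in $C^1$, so we put it in $L^\infty$ and apply \eqref{cover} to $w$. In each case we get at most $C_m(1+\|U\|_{C^1}+\|w\|_{C^1})(\nu/K)^{-m}\|w\|_{m,K}$.
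\end{proof}

\section{guided waves and resonant triads}

Let $\alpha=10^6$. We choose a large absolute constant $M$, then a large $\la$, then a small $\rho_*$, and finally a large $j_0$. From now on constants may depend on $\la$ and $\rho_*$, but not on $j_0$. For $j\ge j_0$ put
\[
N_j=\la^j,\quad D_j=N_j^{1/200},\quad \tau_j=j^{-\alpha},\quad G_j=j^{\alpha+40},\quad \Phi_j=G_j^2/N_j .
\]
We write $N,D$ when $j$ is fixed. Every power $j^C$ is much smaller than $D$.

\begin{defn}
A \emph{section of level $j$} is a curve in the $(y,z)$ plane, of length $O(N^2)$ and curvature $\Omega$, together with a potential $V$. In a section, $y$ and $z$ denote arclength and normal distance. We allow two types.
\begin{itemize}
\item[(I)] $V=2\kappa(y)^2\sech^2(\kappa(y)z)$ with $1\le\kappa\le4$.
\item[(II)] The curve is a horizontal segment, and $V=V_{\kappa,\zeta(y)}$ with fixed $\kappa$.
\end{itemize}
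The functions $\kappa$, $N^{2.8}\Omega$ and $\zeta/D$ have norms at most $j^C$ for the radius $N^2j^{-C}$.
\end{defn}

A \emph{mode} consists of $\xi\in\Z$, $\omega\in\R$ and a sign of $\eta$. In a well with eigenvalue $E=\kappa^2$, its wave number, phase and velocity are given by
\[
\eta^2=\omega/\xi-\xi^2+E,\qquad \theta=\xi x+\omega t+\int\eta\,dy,\qquad \cs=-2\xi\eta .
\]
At level $j$ we assume $|\xi|\sim|\eta|\sim N$. The dependence of $\eta$ on $E$ is only $O(1/N)$, and we freeze it in $\cs$ and in the amplitude below. The wave with \emph{flux} $\Phi$ and \emph{profile} $f(t,y)$ is
\begin{equation}\label{wave}
2\operatorname{Re}\big((\Phi/|\eta|)^{1/2}f\,\phi\,e^{i\theta}\big),
\end{equation}
where $\phi$ is the eigenfunction. We consider two cases.

(A) One mode with flux $\Phi\le\Phi_j$ occupies one well. The profile equation is $(\p_y+\cs^{-1}\p_t)f=0$.

(B) The section is a \emph{node}. This means that it has type (II) with $\kappa=(2,1,4)$, and that its wells are occupied by a \emph{triad} of modes, called input, pump and output, with fluxes $\Phi,\Phi_j,\Phi$. We assume $\theta_3=\theta_1+\theta_2$, $\eta_1\eta_3>0$, $\Phi/\Phi_j\le\epsilon_0$ and, possibly after reflecting $y$, $\cs_1,\cs_3>0>\cs_2$. The profile equations are \eqref{env} with $R=0$ and
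\begin{equation}\label{mu}
|\epsilon|=\Phi/\Phi_j,\qquad \mu=\pm\big(\Phi_j/|\eta_1\eta_2\eta_3|\big)^{1/2}\int\phi_1\phi_2\phi_3\,dz,
\end{equation}
where we include a factor $i$ in the third wave. We assume $\int|\mu|\le2$. For $\ga=(m,n)\in\Z^2$ put $\theta_\ga=m\theta_3+n\theta_2$, with frequencies $\xi_\ga,\eta_\ga,\omega_\ga$, and
\[
E_\ga=\xi_\ga^2+\eta_\ga^2-\omega_\ga/\xi_\ga .
\]
We call the triad \emph{nonresonant} if $|E_\ga|\ge N$ for all $\ga$ with $|\ga|:=\max(|m|,|n|)\le D$, $\xi_\ga\ne0$ and $\theta_\ga\ne\pm\theta_i$. For $\ga=\pm(1,1)$ we also allow $E_\ga\ge20$ with $|\xi_\ga|\sim N$. We assume that the triad is nonresonant.

\begin{prop}\label{guide}
In case (A) or (B), let the incoming profiles have norms at most $3$ for a radius $\rho\ge j^{-C}$. Then there is a real function $v$, $2\pi$-periodic in $x$ and supported within distance $2D$ of the occupied wells, with the following properties.

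(i) $v$ is the sum of the waves \eqref{wave} and a remainder. The profiles differ from the solution of the profile equations by $O(N^{-1/6})$, for the radius $(1-D^{-1})\rho$ in $t$. The spatial derivatives of order $l$ of the remainder are at most $C_lN^{l-1/2}$ times the largest amplitude.

(ii) At each time, in the spatial norm with radius $N^{-2}$, $v$ is bounded, and $V/2+v$ solves \eqref{ZK} with residual $O(e^{-cD})$.

(iii) In case (A), $v$ is supported on the characteristics issuing from any interval containing the support of the incoming profile. In case (B), the same is true for the pump and the signal (input and output). Here the interval of the signal is enlarged by the transit time $O(|I|/N^2)$, and is assumed to lie well inside that of the pump.
\end{prop}

\begin{proof}
We seek $v=\sum A_\ga e^{i\theta_\ga}$, summed over $|\ga|\le D$ with $\xi_\ga\ne0$, where $A_{-\ga}=\bar A_\ga$. Harmonics with $\xi_\ga=0$ are not generated, because of the factor $\p_x$. In case (A) the harmonics are $m\theta$, and $E_m=E+(m^2-1)(\xi^2+\eta^2)\ge N$ for $|m|\ge2$. With $\mathcal J=1-\Omega z$ we have
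\[
\Delta=\p_x^2+\mathcal J^{-1}\p_y\mathcal J^{-1}\p_y+\mathcal J^{-1}\p_z\mathcal J\p_z .
\]
In $\mathcal J$ we replace $z$ by the odd function $\tilde z=z\chi(z/10D)$. After division by $i\xi_\ga$, the equation becomes
\begin{gather}
(\p_z^2+V-E_\ga)A_\ga+\mathcal N_\ga(A)=0,\label{harm}\\
\mathcal N_\ga=\big(2i\eta_\ga\p_y+(i\xi_\ga)^{-1}\p_t-2\eta_\ga^2\Omega\tilde z+Q_\ga\big)A_\ga+\sum_{\ga'}A_{\ga'}A_{\ga-\ga'} .\notag
\end{gather}
The operator $Q_\ga$ collects $\p_y^2$, $i\eta_\ga'$ and the remaining curvature terms.

We measure $A_\ga$ with the radii $\rho$ in $t$, $N^2D^{-2}$ in $y$ and a small constant in $z$. The suprema carry the weight $e^{c_0\mathsf d}$, where $\mathsf d$ is the distance to the occupied wells. We sum over $\ga$ with the submultiplicative weight $e^{|\ga|}$ in case (A), and $e^{|\ga|}(\Phi_j/\Phi)^{|m|/2}$ in case (B). We then divide by $(\Phi/N)^{1/2}$ in case (A), and by $(\Phi_j/N)^{1/2}$ in case (B). Thus each wave has size comparable to that of its profile, and a product gains a factor $D/N$. The resolvents in Lemma \ref{wells} are bounded in these norms. Indeed, a $y$ derivative falls on $\kappa$ or $\zeta$, a commutator with $\p_z$ is a derivative in $\zeta$, and Cauchy's estimate applies.

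Let $\|\cdot\|_i$, $i\le D+1$, be the norm with all radii multiplied by $1-i/(2D^2)$. By \eqref{cauchy}, in passing from $i$ to $i+1$ a derivative costs $CD^4$ divided by its radius. Since $D^{20}=N^{0.1}$, the operator $Q_\ga$ costs at most $N^{-2}$. If $|\xi_\ga|\sim N$, each term of $\mathcal N_\ga$ has Lipschitz constant at most $N^{-0.7}$ on bounded sets. If $|E_\ga|\ge N$, the same is true for $E_\ga^{-1}(\p_z^2+V+\mathcal N_\ga)$.

Write $A=P+B$, where $P$ consists of the waves \eqref{wave} with profiles $f=(f_i)$, and $B_\ga\perp\phi_i$ when $\theta_\ga=\pm\theta_i$. We define a map $\Psi$ on pairs $(f,B)$. The new $B_\ga$ is
\[
E_\ga^{-1}\big((\p_z^2+V)B_\ga+\mathcal N_\ga(A)\big)\ \text{ if }|E_\ga|\ge N,\qquad -(\p_z^2+V-E_\ga)^{-1}\mathcal N_\ga(A)\ \text{ otherwise},
\]
with the reduced resolvent when $\theta_\ga=\pm\theta_i$. It has Lipschitz constant $O(N^{-0.7})$. The remaining equations $\langle\phi_i,\mathcal N_\ga(A)\rangle=0$, divided by $2i\eta_i$ and by the amplitude, are the profile equations with forcing terms $R_i(f,B)$. The new $f$ is their solution with the given incoming profiles and with the forcing of the old pair. We have $\langle\phi_i,\p_y\phi_i\rangle=0$. We also have $\Omega\langle\tilde z\phi_i,\phi_i\rangle=0$, because $\Omega\neq0$ only for type (I), where $\phi_i$ is even. Hence $R_i$ has Lipschitz constant $O(N^{-1.7})$ in $B$, and $O(N^{-3}+N^{-1.7}\|B\|)$ in $f$. By Lemma \ref{threewave}, or direct integration in case (A), solving for $f$ multiplies these constants by $O(N^2)$.

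Thus, for the norm $\|f\|+N^{1/2}\|B\|$, the map $\Psi$ has Lipschitz constant $O(N^{-0.2})$ on the unit ball around $A^0=(f^0,0)$, where $f^0$ solves the profile equations. Also $\|\Psi A^0-A^0\|\lec N^{-0.2}$. By Lemma \ref{iter}, the iterate of order $\lfloor D\rfloor$ solves \eqref{harm} up to $O(e^{-cD})$. By the weights, the omitted harmonics $|\ga|>D$ and a cutoff at $\mathsf d\le2D$ contribute errors of the same size. This proves (i) and (ii). All operations are local in $(t,y)$, except integration along characteristics, and every term of a harmonic with $m\ne0$ contains a factor with $m\neq0$. This gives (iii).
\end{proof}

\begin{lem}\label{glue}
Let two sections, whose levels differ by at most one, overlap in a horizontal piece where the wells are constant and at least $10D$ apart. Suppose that the incoming profile of a mode in the second section is its profile in the first section at the beginning of the overlap. Then the two functions $v$ differ by $O(e^{-cD})$ on the overlap near the well of this mode, in a spatial norm with radius $\sim N^{-2}$. Near the empty incoming well of a node, $v=O(e^{-cD})$.
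\end{lem}

\begin{proof}
Cut off both functions near the well. By Lemma \ref{wells}(i), both solve \eqref{harm} for this single well up to $O(e^{-cD})$. We use the harmonics of the triad if one section is a node, the smaller $D$ and radii, and the norm normalized by $(\Phi_j/N)^{1/2}$ without the weight $\Phi_j/\Phi$. For the other two modes of the triad, $E_\ga$ is now at distance $\ge1$ from the spectrum, so they can be included in $B$. Both functions are then fixed points, up to $O(e^{-cD})$, of the same map $\Psi$. Apply Lemma \ref{iter}(ii). For an empty well, compare with zero.
\end{proof}

Next we choose the frequencies. Write $\xi=a+b$, $\eta=\sqrt3(b-a)$ and $k=(a,b)$. Then
\[
\omega=W(k)-\xi E,\qquad W(k)=4(a^3+b^3),\qquad \cs=2\sqrt3(a^2-b^2).
\]
The symmetries $k\mapsto-k$ and $(a,b)\mapsto(b,a)$ are complex conjugation and the reflection of $y$. We say that a mode has \emph{rank} $J$ if, up to these symmetries, it satisfies at $E=16$
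\begin{equation}\label{rank}
N_J\le a\le10N_J,\qquad |b|\le N_J/M,\qquad b\ge-C_0/N_J\ \text{ or }\ b\le-N_J^{1/2}.
\end{equation}
Here $C_0$ is a large absolute constant. Put
\[
j_*(J)=\max\big(j_0,\lceil J^{1-1/(\alpha+40)}\rceil\big).
\]

\begin{lem}\label{freq}
Let a mode satisfy \eqref{rank} with $J>j_0$. There is a finite sequence of triads in which each output is the next input and the last output is the given mode. It is divided into consecutive \emph{stages} $j=j_*(J),\dots,J-1$, each with at most $n_0=CM^3\la^3$ triads, where $C$ is absolute. Moreover:

(i) A triad of stage $j$ is nonresonant at level $j$. Its pump has rank $j$ and negative velocity. Its input and output satisfy $MN_j/2\le a\le2MN_{j+1}$ and $|b|\le20a/M$, and $a\le11N_J$ in the last stage.

(ii) The velocities of the inputs in the last stage differ from the velocity $\cs$ of the given mode by at least $\cs/J$.
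\end{lem}

\begin{proof}
We construct the triads backward. Changing $E$ changes $a,b$ by $O(1/a)$, which is harmless below. Let the output $k_3$ of a triad of stage $j$ be given. Choose $q=b_2$ with $1.5N\le|q|\le8N$, and put $k_1=k_3-k_2$. The condition $\omega_3=\omega_1+\omega_2$ reads
\[
12(a_1a_2a_3+b_1b_2b_3)=\mathcal E:=16\xi_3-4\xi_1-\xi_2 .
\]
Since $|b_3|,|q|\lec a_3/M$, it has a small smooth solution $a_2(q)$, and with absolute constants
\begin{equation}\label{a2}
a_2=-\frac{b_1b_2b_3}{a_1a_3}+O(a_3^{-1}),\qquad |\p_q^ra_2|\lec M^{r-3}a_3^{1-r}\quad(0\le r\le3).
\end{equation}
The values of $q$ with $\xi_2=q+a_2\in\Z$ have spacing close to $1$.

We always take $b_1$ within $N/10$ of a nonzero even multiple of $N$. If $|b_3|<N$, which can happen only for the given mode, we take $b_1$ of the opposite sign. By \eqref{a2}, $|a_2|\le N/(2M)$. If $b_1b_3\le0$, then $a_2\operatorname{sgn}q\ge-C/N$. Otherwise $a_2\operatorname{sgn}q\le-cN$. So the pump has rank $j$.

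In each stage we first bring $b$ near $2N$ in $O(\la)$ steps. Then we repeat the cycle $2N\to4N\to6N\to2N$. In a step $W$ decreases by $W(k_2)+\mathcal E=4q^3(1+O(M^{-3}))$. Hence it decreases by at least $100N^3$ in a cycle, while the initial steps change it only by $O(\la N^3)$. We end the stage after the first cycle with $a\le MN$. This gives the bounds on $a$, $b$ and $n_0$.

It remains to choose $q$ in its interval of length $N/5$. Put $\Xi=12(a_3a_2^2+b_3b_2^2)$. Expanding the cubic $W$, we obtain
\[
\xi_\ga E_\ga=W(k_3)(m^3-m)+\Xi\,mn(m+n)+W(k_2)(n^3-n)+O(D^3N).
\]
If $|m|\ge\max(2,|n|)$, the first term dominates. If $|n|\ge\max(2,|m|)$, the third $q$ derivative of the three main terms is at least $10$ in absolute value, because $\p_q^3W(k_2)=24+O(M^{-3})$ and $\p_q^3\Xi=O(M^{-3})$. Their sum is therefore at least $N^{5/2}$ in absolute value outside three intervals of length $O(N^{5/6})$. Excluding $O(D^2N^{5/6})=o(N)$ values of $q$, we get $|E_\ga|\ge N$ for all these $\ga$.

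The only other harmonics are the triad and $\pm(1,1)$. For $\ga=(1,1)$ we have exactly
\[
\xi_\ga E_\ga=2\Xi+32\xi_3-4\xi_1 .
\]
If $b_3\ge-C_0/N_J$, then $E_\ga\ge28-O(M^{-1})-O(C_0\la^{-2})\ge20$. Otherwise $b_3\le-N^{1/2}$. Then $a_3a_2^2\le|b_3|b_2^2/2$ by \eqref{a2}, and $|E_\ga|\ge cN^{3/2}$.

Finally, $\p_q\cs_1=4\sqrt3(b_1-a_1\p_qa_2)$ and $|a_1\p_qa_2|\le|b_1|/2$. So in the last stage (ii) excludes only $O(N/J)$ values of $q$.
\end{proof}

\section{construction of the approximate solution}

In this section we prove Proposition \ref{approx}.

\subsection*{Step 1. Trees}
A \emph{line} of rank $J$ consists of a mode of rank $J$ and, if $J>j_0$, the triads $l=1,\dots,L$ of Lemma \ref{freq}, reflected if the mode moves to the left. To a triad of stage $j$ we attach a line $\cC_l$ of rank $j$ ending in its pump, called a \emph{child}. Repeating this gives a finite tree. We take one tree with root of rank $J$ for every $J>j_0$. The trees will lie in disjoint horizontal strips, so it suffices to describe one of them.

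A line has \emph{lanes} $0,\dots,L$. Lane $l$ carries the output of triad $l$ and the input of triad $l+1$. Its \emph{level} is the stage of triad $\max(l,1)$. A line of rank $j_0$ has a single lane, of level $j_0$. All lanes of a line of rank $J$ carry the flux $\Phi_J$.

\subsection*{Step 2. Lanes}
Let $\ell_j$ be the power of $2$ with $\ell_j\le N_j^2\tau_j<2\ell_j$. Put $H_j=N_j^{9/8}$ and $n_1=\lfloor\la^{9/8}/20\rfloor$. Each line of rank $j$ gets a \emph{center} in $\ell_j\Z$, and the root has center $0$. If a line moving to the right has center $y_0$, we give its children of stage $j$, in their order, the centers $y_0+\ell_j,y_0+2\ell_j,\dots$, using each point at most $n_1$ times. For a child with center $Y$, its triad will be realized in a \emph{junction}. This is an interval of length $\ell_j/j^2$ in a window inside $[Y-0.6\ell_j,Y-0.4\ell_j]$. The windows are disjoint, ordered like the triads, and of length $\sim\ell_j$. For a line moving to the left we reflect this picture.

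Since $n_0/n_1\ll\la^2$, stage $j$ lies within $\ell_{j+1}/250$ of $y_0$. By induction, all centers and junctions in the subtree of a line of rank $j$ lie within $\ell_j/200$ of its center. Also, the center of such a line, and any junction of stage $j$, lie within $\ell_i/100$ of $\ell_i\Z$ for every $i>j$.

For a line $\cC$ of rank $j$ and $i\ge j$, let $Y_i$ be the point of $\ell_i\Z$ nearest to its center, and put
\[
\chi_{i,\cC}(y)=\chi\big((y-Y_i)/\ell_i\big),\qquad h_\cC=H_j\sum_{i\ge j}\la^{-4(i-j)}\chi_{i,\cC}.
\]
For a line $\cL$ of rank $J$ with children $\cC_l$, we have
\begin{equation}\label{height}
3\sum_lh_{\cC_l}\le h_\cL .
\end{equation}
Indeed, the terms with $i<J$ are supported where $\chi_{J,\cL}=1$, and their sum is at most $3\sum_{j<J}(n_1+2n_0\la^{-4})H_j\le H_J/2$. For $i\ge J$ we have $\chi_{i,\cC_l}=\chi_{i,\cL}$, and $3n_0\sum_{j<J}\la^{-(4+9/8)(J-j)}\le1/2$.

The lanes are graphs $z=Z(y)$. The last lane of the root is horizontal. Given the last lane $Z_L$ of a line, put $Z_{l-1}=Z_l+3h_{\cC_l}$, and let the last lane of $\cC_l$ be $Z_l+h_{\cC_l}$. By \eqref{height} and induction, the whole subtree of $\cC_l$ lies between $Z_l+h_{\cC_l}$ and $Z_l+2h_{\cC_l}$.

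The height of a lane of level $j$ is a combination of functions $h_\cC$ with ranks $\ge j$, at most $n_0$ of each rank. Hence it varies on the scale $\ell_j$, and
\[
|Z'|\lec\sum_{i\ge j}H_i/\ell_i\le N_j^{-0.85},\qquad |Z''|\lec\sum_{i\ge j}H_i/\ell_i^2\le N_j^{-2.85}.
\]
We keep this lane only over the support of $\chi_{i,\cC}$, where $\cC$ is an adjacent child (or the line itself for rank $j_0$) and $i$ is the least index with $\ell_i\ge C_1N_j^2$. Here $C_1$ is so large that its wave stays where $\chi_{i,\cC}=1$ for $|t|\le1$. Since $\la^{i-j}\le j^C$, the functions $h$ which separate this lane from all other lanes are at least $N_j$ there.

On a junction of stage $j$, with child $\cC_l$, every function $\chi_{i,\cC}$ which enters the heights of lanes $l-1,l$ or of the subtree of $\cC_l$ is identically $0$ or $1$. For $i\le j$ it vanishes, since the junction is at distance $\ge0.4\ell_j$ from $\ell_j\Z$. For $i>j$ this follows from the position of the junction near $\ell_i\Z$. So these lanes are horizontal there, and each is either fully present or absent. Those which are present have levels $j'\ge j-C\log j$. Their number is at most $j^C$, since the subtree has at most $(n_0+1)^{j-j'+2}$ lanes of level $j'$.

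\subsection*{Step 3. The potential}
We put the well with $\kappa=1$ on each lane. It is cut off at normal distance $\sim D$, beyond $3D$, and multiplied by $\chi_{i,\cC}$ at the ends of the lane. Inside a junction we make the following changes.

First we deepen lane $l-1$ to $\kappa=2$ and lane $l$ to $\kappa=4$. Then lane $l-1$ descends to height $10D$ above the pump lane, which is the last lane of $\cC_l$, and lane $l$ rises to $10D$ below it. On its way, lane $l-1$ crosses the other lanes of the subtree one at a time. Each \emph{crossing} is a section of type (II) with $\kappa=(2,1)$, in which the two wells pass through each other. Between crossings the lane moves by $O(H_j)$ over lengths $\ell_jj^{-C}$, so its curvature is at most $N^{-2.8}$.

Next comes the node. Here $\zeta(y)$ moves from the separated position to a translate of $\zeta^*$, stays there, and moves back. The two moving parts have length $cN^2/G_j$, with $c$ so small that they contribute at most $1/10$ to $\int|\mu|$. By \eqref{mu} and Lemma \ref{wells}(iii), we can choose the length of the middle part, of order $N^2/G_j\ll\ell_j/j^2$, so that \eqref{area} holds and $\int|\mu|\le2$. We change the sign of the third wave if necessary. After the node the lanes return in the same way to their former heights and depths.

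At the ends of a section of type (II), its potential and the sum of the separate wells differ by $O(e^{-cD})$, and we interpolate between them. This defines a function $g(y,z)$ which is uniformly bounded in a Gevrey norm. A lane of level $j$ is covered by at most $j^C$ sections which overlap as in Lemma \ref{glue}. Within distance $2D$ of an occupied well, $g-V=O(e^{-cD})$.

\subsection*{Step 4. The schedule}
Put $d_J=J^{-\alpha-3}$ and $r_J=J^{-\alpha-5}$. Each lane of a line of rank $J$ will carry one pulse of duration at most $4d_J$, moving with the velocity of its mode. On lane $0$ it is present from the beginning, and we call it the \emph{seed}. On lane $l\ge1$ it is born at node $l$. Every pulse continues along its lane after its last node. We schedule the three pulses of each triad to be at its node at the same time, and the last node of a root of rank $J$ at time $-\tau_J$. This fixes all times.

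A signal needs time $\sim\tau_j$ to go through stage $j$ and on to the next stage. A pump of rank $j$ needs time $\sim\tau_j$ to reach its junction. Therefore
\begin{equation}\label{times}
\text{every node of stage $j$ is passed at a time in }[-Cj^{1-\alpha},-c\tau_j].
\end{equation}

We now choose the junctions in their windows, by induction on the rank, so that no two pulses meet at a crossing. Consider a child $\cC$ of rank $j$. The signal passes its junction within time $O(\tau_j/j^2)$ of the pump. We need that no other pulse of the subtree of $\cC$ is near the junction during this time.

A pulse of level $j'$ in this subtree was within $\ell_j/200$ of the center of $\cC$ at a time which differs from the present one by $O((j-j'+1)\tau_{j'})$. Since then it has moved by $O((j-j'+1)\ell_{j'})$. So it cannot reach the window if $j-j'\ge C$.

Only boundedly many pulses remain. Each has a velocity which differs from the velocity $\cs$ of the pump by at least $|\cs|/j$. For the last stage of $\cC$ this is Lemma \ref{freq}(ii), and all the other pulses have speed at most $|\cs|/2$ because $\la\gg M$. The difference between arclength and $y$ is negligible, and moving the junction only translates the schedule of the subtree. Hence each of these pulses is within $C\ell_j/j^2$ of the pump only for a set of positions of length $O(\ell_j/j)$. We choose the junction outside these sets. Then different pulses have disjoint supports outside the nodes, with a time margin $\tau_j/j^2$ at the crossings of stage $j$.

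\subsection*{Step 5. The profiles}
We measure time in each profile from the scheduled passage of its pulse, and absorb constant unimodular factors in the phases. Let $I_J=\{|t|\le d_J-r_J\}$, and let $\psi_J$ be a cutoff which equals $1$ on $I_J$, vanishes for $|t|\ge d_J$, and varies on the scale $r_J$. We construct the waves section by section with Proposition \ref{guide}. We claim that the seed of a line of rank $J$ can be chosen so that the profile $p$ on its last lane, until it is used as a pump, satisfies
\begin{equation}\label{pump}
\operatorname{supp}p\subset\{|t|\le d_J+r_J\},\qquad \|p\|_{\rho}\le2,\qquad \|p-1\|_{\rho,I_J}\le J^{-5}
\end{equation}
for $\rho=\rho_*r_{J+1}$. The last norm is taken on $I_J$.

For $J=j_0$ take the seed profile $\psi_{j_0}$. Let $J>j_0$, and assume that the pumps $p_l$ satisfy \eqref{pump}. If triad $l$ has stage $j$, put $\delta_l=j^{-5}$. We have $|\epsilon_l|=\Phi_J/\Phi_j\le(2/\la)^{J-j}\le\epsilon_0$, and $d_J+2r_J<d_j-2r_j$. Thus the signal only meets the part of $p_l$ which is within $\delta_l$ of $1$, provided its support stays as in \eqref{pump}. We take the seed profile
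\[
\psi_J\prod_{l=1}^L\bar p_l/|p_l|,
\]
and start with the radius $\rho_*r_J$, which is not larger than the radii of the pumps.

The transit time of a node is $O(G_j^{-1})$, and $G_j\ge J^{\alpha+39}$ for $j\ge j_*(J)$. Since $L=O(J)$, the support grows by less than $r_J$ in total. At each node we reduce the radius by the fraction $J^{-3}$ and regard $\cs_i^{-1}\p_tf_i$ as a forcing term. By \eqref{cauchy} and Lemma \ref{threewave}, the node maps the incoming profile $f$ to
\begin{equation}\label{transfer}
f\,\frac{p_l}{|p_l|}\,S_l(|f|^2,|p_l|^2)+O(J^{-28}),
\end{equation}
because $G_j^{-1}J^6r_J^{-1}\le J^{-28}$. The errors $O(N^{-1/6})$ and the losses of radius in Proposition \ref{guide} are much smaller, even after summation over all sections. The total relative loss of radius is $O(J^{-2})$, so the radius stays above $\rho_*r_{J+1}$.

By \eqref{S} and the power series of $S_l$, the main term of \eqref{transfer} has Lipschitz constant at most $1+C|\epsilon_l|+C\delta_l$ on the ball $\|f\|\le3$. The product $\Lambda_0$ of these constants is bounded in terms of $\la$ alone. Define
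\[
\psi^{(0)}=\psi_J,\qquad \psi^{(l)}=\psi^{(l-1)}S_l\big((\psi^{(l-1)})^2,|p_l|^2\big).
\]
Then $0\le\psi^{(l)}\le1$. Let $\|\cdot\|'$ denote the norm without its term of order zero. As long as $\|\psi^{(l-1)}\|\le3$, the same power series gives
\[
\|\psi^{(l)}\|'\le(1+C|\epsilon_l|+C\delta_l)\|\psi^{(l-1)}\|'+C\delta_l .
\]
Thus $\|\psi^{(l)}\|'\le\Lambda_0(\|\psi_J\|'+C\sum\delta_l)\le1/2$, if $\rho_*$ is small and $j_0$ is large. On $I_J$ we have $\psi^{(0)}=1$, so the second estimate in \eqref{S} gives
\[
\|\psi^{(L)}-1\|_{\rho,I_J}\lec\Lambda_0\sum_l\delta_l^2\lec j_*(J)^{-9}\lec J^{-8}.
\]
By induction on $l$, the actual profile after node $l$ is
\[
\psi^{(l)}\prod_{l'>l}\bar p_{l'}/|p_{l'}|+O(\Lambda_0J^{-27}).
\]
In particular it stays in the ball of radius $3$, and \eqref{pump} follows.

The pump and the remaining input leave a node with profiles bounded by an absolute constant. We continue them along their lanes by case (A), where the bound $3$ may be replaced by any constant. We glue the sections with cutoffs in $y$, using Lemma \ref{glue}, and add $g/2$. The result $U^0$ is defined for $-1\le t\le0$. By Step 4, its residual is the sum of the residuals of the separate lanes and nodes. At level $j$ these are $O(e^{-cD_j})$, in a spatial norm with radius $\sim N_j^{-2}$.

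\subsection*{Step 6. A residual which is flat at $t=0$}
Fix a lane of level $j$. By \eqref{times}, for $-N^{-7}\le t\le0$ its pulse $v$ has left all nodes. Let $F$ be its residual, and consider
\[
w_t=-\p_x(\Delta w+gw+2vw+w^2)-F,\qquad w(0)=0 .
\]
Let $w^n$ be the Picard iterates, starting from $w^0=0$. Decrease the spatial radius to half its value in $n+1$ equal steps. By \eqref{cauchy}, three derivatives then cost $O(n^6N^6)$. Hence Lemma \ref{iter} applies on $|t|\le N^{-7}n^{-6}$, and gives $\|w^{i+1}-w^i\|\lec e^{-cD-i}$ for $i\le n$.

Take a partition of unity $\{\pi_n(t)\}$, with $n$ dyadic, on $0<|t|\le N^{-7}4^{-6}$, where $\pi_n$ is supported in $N^{-7}(8n)^{-6}\le|t|\le N^{-7}(2n)^{-6}$. We add $\sum_n\pi_nw^n$ to $v$. The iteration is local in space, so this correction is supported in the region swept by the pulse during a time $N^{-7}$. By the margins in Step 4, it meets no other pulse or correction. It is $O(N^{2m}e^{-cD})$ in $C^m$. Since consecutive iterates are close, the new residual is bounded in $C^m$, for $-1\le t<0$, by
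\[
C_mN^{C_m}\exp\big(-cD-c(N^7|t|)^{-1/6}\big).
\]
If $N\ge|t|^{-1/8}$, then $D\ge|t|^{-1/1600}$. Otherwise $(N^7|t|)^{-1/6}\ge|t|^{-1/48}$. Let $U$ be the function obtained by correcting all lanes. Since $5\beta=1/2000$, it satisfies \eqref{U2}.

\subsection*{Step 7. Size of $U$}
The potential and the corrections are uniformly bounded in every $C^m$. So are the seeds outside their nodes. Indeed, the $C^m$ norm of a seed of rank $J$ is $O(N_{j_*(J)}^mG_J\la^{-J/2})$, and $j_*(J)=o(J)$. Any other wave of level $j$ has amplitude $O(G_j/N_j)$ and $C^m$ norm $O(G_jN_j^{m-1})$. By \eqref{times}, it is present at time $t$ only if $j\lec|t|^{-1/(\alpha-1)}$. Since $41/(\alpha-1)<\beta$, we obtain \eqref{U1}, and $U$ is bounded. The same bounds, applied to the time derivatives, give the stated regularity in $t$.

For $-\tau_J/2\le t<0$, the last lane of the root of rank $J$ carries a pulse which satisfies \eqref{pump}. By Proposition \ref{guide}(i), $\|U_x(t)\|_{L^\infty}\ge cN_J(\Phi_J/N_J)^{1/2}=cG_J$. This tends to infinity with $J$, and Proposition \ref{approx} is proved.\qed

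\section{blow-up results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be the residual in \eqref{U2}. For each $n$ we solve
\[
w_t+\p_x(\Delta w+2Uw+w^2)=-\chi(y/n)\chi(z/n)F,\qquad w(-2^{-n})=0,
\]
backward in time in $H^\infty(\T\times\R^2)$. By the classical energy method, the solution exists as long as $\|w\|_{C^1}$ stays bounded. Put $\mathcal M_m(s)=\sup_{2^{-n}\le|t|\le s}\|w(t)\|_{m,1}$.

Suppose that $\|w\|_{C^1}\le1$. On $s\le|t|\le2s$ we apply Lemma \ref{energy} with $K\sim\exp(C_ms^{-\beta})$, which is allowed by \eqref{U1}. The integral of $\|U\|_{C^1}$ over this interval is $O(s^{-\beta})$. Gronwall's inequality and \eqref{U2} give
\[
\mathcal M_m(2s)\le\exp(C_ms^{-\beta})\Big(\mathcal M_m(s)+\exp\big(-(2s)^{-5\beta}\big)\Big).
\]
We iterate this over dyadic $s$. Since the sum of $s^{-\beta}$ over dyadic $s\ge s'$ is $O(s'^{-\beta})$, we obtain, for dyadic $s$,
\begin{equation}\label{flat}
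\mathcal M_m(s)\le\sum_{s'\le s}\exp\big(C_ms'^{-\beta}-s'^{-5\beta}\big)\le C_m\exp\big(-\tfrac12s^{-5\beta}\big),
\end{equation}
with constants independent of $n$. Taking $m=4$, we see that the assumption $\|w\|_{C^1}\le1$ is recovered on $|t|\le T_0$ for a small fixed $T_0$. Hence $w$ exists there and \eqref{flat} holds for every $m$.

By the Arzel\`a--Ascoli theorem, a subsequence converges locally, with all spatial derivatives, to a function $w$ which obeys the same bounds. Then $u=U+w$ solves the equation on $[-T_0,0)$. It is continuous in time with values in $C_b^\infty$, periodic in $x$ and bounded, and $\|u_x(t)\|_{L^\infty}\to\infty$ as $t\uparrow0$.

For uniqueness, apply Lemma \ref{energy} on compact time intervals to the difference of two solutions, with one of them as $U$ and with $F=0$. Finally, translate time by $T_0$ and replace $u$ by $\delta^2u(\delta^3t,\delta x,\delta y,\delta z)$ with small $\delta$.
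\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $f$, $u$ and $T$ be given by Theorem \ref{main}, with $c\e$ in place of $\e$. Since $\Lambda$ is dense, it contains almost cubic lattices of arbitrarily small mesh. Cut off $f$ smoothly inside a cell of the corresponding period lattice, extend it periodically, and take a Fej\'er mean. This gives real trigonometric polynomials $f_n$ with frequencies in $\Lambda$ and $\|f_n\|_{C^m}\le\e$. They are bounded in every $C^k$ and converge locally to $f$.

Suppose that, for some $R$, every $f_n$ has a solution on $[0,T]$ bounded by $R$ in $C^1$. By Lemma \ref{energy} with $U=F=0$, these solutions are bounded in every $C^k$. A subsequence converges locally to a solution in $C([0,T];C_b^\infty)$ with datum $f$. By uniqueness it equals $u$ on $[0,T)$, which contradicts the blow-up of $u_x$.
\end{proof}

\end{document}
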